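\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\hX}{\hat X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
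\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Affine semimartingales without regularity and support conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study affine semimartingales without the two standing hypotheses of the existing theory, quasi-regularity and the support condition. For every such process we show that predictable jumps are confined to a deterministic countable set of times, and that off this set the characteristics are affine with respect to a deterministic clock. Finite variation of the exponents and the measure Riccati equations are then derived from conditions on the marginal laws alone. For non-lattice marginals and finitely many fixed jump times we prove the converse, with no moment condition on the jumps. Examples show what can fail when the marginals degenerate.
\end{abstract}

\maketitle

\section{Introduction}

Interest rates and asset prices react to scheduled announcements, and models for them should allow jumps at dates known in advance; see \cite{FPS} for a recent model of this type. Keller-Ressel, Schmidt and Wardenga \cite{KSW} brought such jumps into the theory of affine processes. Their characterization theorem \cite[Thm.~3.2]{KSW} states that a semimartingale with conditional transform $\exp(\phi+\scal{\psi}{X})$ has affine characteristics, and that $\phi$ and $\psi$ solve measure Riccati equations. It has two hypotheses. \emph{Quasi-regularity} requires, among other things, that $\phi$ and $\psi$ be c\`adl\`ag and of finite variation in time. The \emph{support condition} requires the support of $X_t$ to have the same full-dimensional cone as its convex hull for all $t>0$.

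For time-homogeneous Markov processes the regularity assumption of \cite{DFS} was removed in \cite{KST11,KST13,CT}. The time-inhomogeneous theory of \cite{Fil} was extended in the same direction by Waldenberger \cite{Wal}, for Markov semimartingales. All these results assume stochastic continuity, and they use the freedom to start the process anywhere in a full-dimensional state space. For a single semimartingale this freedom is missing, and the recent path-dependent theory of \cite{GKOS} again assumes both regularity and a support condition.

We improve the characterization theorem in three ways.
\begin{enumerate}[(1)]
\item The affine form of the continuous characteristics holds for \emph{every} affine semimartingale (Theorem~\ref{thm:char}). The exponents need not even be measurable in time, and the support of $X_t$ may change its shape and dimension.
\item Finite variation of $\phi$ and $\psi$ becomes a conclusion. Together with the Riccati equations, it follows from conditions on the laws of $X_t$ and $X_{t-}$ (Theorem~\ref{thm:ric} and Corollary~\ref{cor:ric}).
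\item For non-lattice marginals and finitely many fixed jump times, with a support condition at those times only, the characterization is an equivalence (Theorem~\ref{thm:conv}). The closest earlier converse is due to Spreij and Veerman \cite{SV}. In contrast to it, we assume no moments, no well-posedness of a martingale problem and no time-homogeneity.
\end{enumerate}
We also find that the local integrability of the parameters asserted in \cite[Thm.~3.2]{KSW} needs an additional hypothesis (Example~\ref{ex:bridge}), and we supply one.

Section~\ref{sec:prelim} fixes notation and studies one-sided limits of the exponents. Sections~\ref{sec:char}, \ref{sec:ric} and \ref{sec:conv} contain the three results in the order above, and Section~\ref{sec:ex} gives examples. Two deterministic lemmas are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine semimartingales}
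We work on a filtered space $(\Omega,\cF,(\cF_t),\PP)$ under the usual conditions and refer to \cite{JS} for semimartingale theory. The pairing $\scal{u}{w}=\sum_iu_iw_i$ is bilinear. For $x\in\R^d$ we write $\hat x=(1,x)\in\R^{d+1}$, with coordinates numbered $0,\dots,d$. Fix a closed convex cone $D\subset\R^d$ with non-empty interior and put
\[\cU=\{u\in\C^d:\scal{\Re u}{x}\le0\text{ for all }x\in D\}\supset i\R^d.\]
The segment $\{\theta u:0\le\theta\le1\}$ is denoted by $[0,u]$.

\begin{definition}[{\cite[Def.~2.1]{KSW}}]
A $D$-valued c\`adl\`ag semimartingale $X$ is \emph{affine on an interval} $I$ if for all $s\le t$ in $I$ there is a continuous function $\Psi_s(t,\cdot)=(\phi_s(t,\cdot),\psi_s(t,\cdot)):\cU\to\C\times\C^d$ with $\Psi_s(t,0)=0$ and
\begin{equation}\label{eq:affine}
\E\big[e^{\scal{u}{X_t}}\mid\cF_s\big]=\exp\scal{\Psi_s(t,u)}{\hX_s},\qquad u\in\cU.
\end{equation}
For $I=[0,\infty)$ we call $X$ an \emph{affine semimartingale}.
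\end{definition}

Since we do not require $\conv\supp X_t=D$, the choice $D=\R^d$ is always available. The cone therefore places no restriction on the set in which $X$ actually moves.

Let $\mu^X$ be the jump measure of $X$, and let $(B,C,\nu)$ be a good version of the characteristics for the truncation function $h(\xi)=\xi\one_{\{|\xi|\le1\}}$. As for any c\`adl\`ag process, the set of \emph{fixed jump times}
\[J=\{t>0:\PP(\Delta X_t\ne0)>0\}\]
is countable.

\begin{definition}
A random vector $\xi$ in $\R^d$ is
\begin{enumerate}[(i)]
\item \emph{non-degenerate on an event} $E$ if $\scal{\lambda}{\hat\xi}=0$ a.s.\ on $E$ implies $\lambda=0$, and \emph{non-degenerate} if this holds for $E=\Omega$;
\item \emph{non-lattice} if there is no non-constant affine function $\ell$ with $\ell(\xi)\in\mathbb Z$ a.s.;
\item \emph{thick} if no non-empty relatively open subset of $\supp\xi$ lies in an affine hyperplane.
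\end{enumerate}
\end{definition}

Thick implies non-lattice, which implies non-degenerate. A vector is thick if it has a density, or if its support is the closure of an open set.

If $\xi$ is non-degenerate on $E$, then outside any given null set we can choose $\omega_0,\dots,\omega_d\in E$ such that the $\hat\xi(\omega_j)$ form a basis of $\R^{d+1}$. We call such a choice a \emph{frame} for $\xi$. Frames play the role of the $d+1$ copies of the process used in \cite{KST13,CT,KSW}.

The next condition is not needed for Theorem~\ref{thm:char}, and elsewhere it is only imposed at fixed jump times.

\begin{condition}\label{cond:S}
At the time $t$, the vector $X_{t-}$ is thick and $\conv\supp X_t=D$.
\end{condition}

\subsection{One-sided limits of $\phi$ and $\psi$}
Write $f_s(T,u)$ and $f_{s-}(T,u)$ for the conditional expectations of $e^{\scal{u}{X_T}}$ given $\cF_s$ and $\cF_{s-}$, in versions continuous in $u$. We apply martingale convergence in the Banach space of continuous functions on a compact subset of $\cU$. It shows that a.s., locally uniformly in $u$, $f_{s_k}\to f_s$ if $s_k\downarrow s$, and $f_{s_k}\to f_{s-}$ if $s_k\uparrow s$ strictly.

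\begin{lemma}\label{lem:log}
Let $\xi_k\to\xi$ a.s., and let $\lambda_k:\cU\to\C^{d+1}$ be continuous with $\lambda_k(0)=0$. Suppose that a.s.\ $\exp\scal{\lambda_k}{\hat\xi_k}\to f$ locally uniformly on $\cU$. Let $u\in\cU$, and suppose that $\xi$ is non-degenerate on the event that $f$ has no zero on $[0,u]$. Then $\lambda_k$ converges uniformly on a convex neighbourhood of $[0,u]$ in $\cU$. The limit is the only continuous function $\lambda$ on this neighbourhood with $\lambda(0)=0$ and $f=\exp\scal{\lambda}{\hat\xi}$ a.s.
\end{lemma}

\begin{proof}
Let $O_\eps$ be the closed $\eps$-neighbourhood of $[0,u]$ in $\cU$, and let $E_\eps$ be the event that $f$ has no zero on $O_\eps$. As $\eps\downarrow0$, the linear spaces $\{\lambda:\scal{\lambda}{\hat\xi}=0\text{ a.s.\ on }E_\eps\}$ decrease to $\{0\}$. Hence $\xi$ is non-degenerate on some $E_\eps$, and we choose a frame there.

The functions $\scal{\lambda_k}{\hat\xi_k(\omega_j)}$ are continuous logarithms, vanishing at $0$, of functions that converge uniformly on the convex compact set $O_\eps$ to a limit without zeros. They therefore converge uniformly. So does $\lambda_k$, because the matrices with rows $\hat\xi_k(\omega_j)$ have an invertible limit. Uniqueness follows from the uniqueness of continuous logarithms at a frame.
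\end{proof}

\begin{lemma}\label{lem:limits}
Let $X$ be an affine semimartingale.
\begin{enumerate}[(i)]
\item If $t<T$ and $X_t$ is non-degenerate, then $\Psi_s(T,\cdot)\to\Psi_t(T,\cdot)$ locally uniformly as $s\downarrow t$.
\item Let $0<t\le T$ and let $X_{t-}$ be non-degenerate. If $f_{t-}(T,\cdot)$ a.s.\ has no zero on $[0,u]$, then $\Psi_{t-}(T,u)$ exists and $f_{t-}(T,u)=\exp\scal{\Psi_{t-}(T,u)}{\hX_{t-}}$. For $t\notin J$ this applies to all $u$, and $\Psi_{t-}=\Psi_t$.
\item If $0<t\le T$ and $X_{t-}$ is thick, then (ii) applies to all $u$, and $\Psi_{t-}(T,\cdot)$ is continuous on $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), apply Lemma~\ref{lem:log} along monotone sequences. Its uniqueness statement shows that the limit does not depend on the sequence. If $t\notin J$, then $f_t=\exp\scal{\Psi_t}{\hX_{t-}}$ is $\cF_{t-}$-measurable and hence equal to $f_{t-}$.

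For (iii) write $f=f_{t-}(T,\cdot)$, and let $\cU_0$ be the set of $u$ such that a.s.\ $f$ has no zero on $[0,u]$. It contains $0$. By Lemma~\ref{lem:log} it is open in $\cU$, and $\Psi_{t-}(T,\cdot)$ is continuous on it. It suffices to show that $u\in\cU_0$ whenever $\theta u\in\cU_0$ for all $\theta\in[0,1)$.

Put $g_\theta(x)=\exp\scal{\Psi_{t-}(T,\theta u)}{\hat x}$, so that $f(\theta u)=g_\theta(X_{t-})$. Since $|e^z-1|^2\le2(1-\Re e^z)$ for $\Re z\le0$, the conditional Cauchy--Schwarz inequality gives
\[|g_{\theta'}-g_\theta|^2\le2(1-\Re g_{\theta'-\theta}),\qquad0\le\theta<\theta'<1.\]
This holds a.s.\ at $X_{t-}$, and by continuity on $S=\supp X_{t-}$. Hence, as $\theta\uparrow1$, $g_\theta$ converges locally uniformly on $S$ to a continuous function $g$, and $f(u)=g(X_{t-})$.

Because $\E[f(u)\mid\cF_0]=f_0(T,u)\ne0$, the relatively open set $\{g\ne0\}\subset S$ is not empty. By thickness, $X_{t-}$ is non-degenerate on $\{g(X_{t-})\ne0\}$. On this event $f$ has no zero on $[0,u]$, so Lemma~\ref{lem:log} yields $u\in\cU_0$.
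\end{proof}

\section{The characteristics of an affine semimartingale}\label{sec:char}

In this section nothing is assumed beyond the affine property. Accordingly, our parameter sets carry no integrability requirement in time.

\begin{definition}
A \emph{parameter set} $(A,\beta,\alpha,\mu)$ consists of a continuous non-decreasing function $A$ and, for $i=0,\dots,d$, vectors $\beta_i(t)\in\R^d$, symmetric matrices $\alpha_i(t)$ and differences $\mu_i(t,\cdot)$ of two L\'evy measures on $\R^d\setminus\{0\}$. All are deterministic and Borel in $t$. Whenever the integrals converge absolutely, we define $\cR(t,z)\in\C^{d+1}$ by
\begin{equation}\label{eq:R}
\cR_i(t,z)=\scal{\beta_i(t)}{z}+\tfrac12\scal{z}{\alpha_i(t)z}+\int\big(e^{\scal{z}{\xi}}-1-\scal{z}{h(\xi)}\big)\mu_i(t,d\xi).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:char}
Let $X$ be an affine semimartingale.
\begin{enumerate}[(i)]
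\item There is a parameter set such that, almost surely,
\begin{equation}\label{eq:char}
\begin{aligned}
\one_{\{t\notin J\}}\,dB_t&=\textstyle\sum_{i=0}^d\hX^i_{t-}\beta_i(t)\,dA_t,\\
dC_t&=\textstyle\sum_{i=0}^d\hX^i_{t-}\alpha_i(t)\,dA_t,\\
\one_{\{t\notin J\}}\,\nu(dt,d\xi)&=\textstyle\sum_{i=0}^d\hX^i_{t-}\mu_i(t,d\xi)\,dA_t.
\end{aligned}
\end{equation}
In particular, for every predictable time $\sigma$ we have $\Delta X_\sigma=0$ a.s.\ on $\{\sigma<\infty,\ \sigma\notin J\}$.
\item For each $t\in J$ there is an $\cF_{t-}$-measurable vector $X^*_t$ in $\R^d$, of which $X_{t-}$ is an affine function, with the following property. Whenever $f_{t-}(t,\cdot)$ a.s.\ has no zero on $[0,u]$, there is a deterministic $\gamma(t,u)\in\C^{d+1}$ with
\begin{equation}\label{eq:jump}
1+\int\big(e^{\scal{u}{\xi}}-1\big)\nu(\{t\},d\xi)=\E\big[e^{\scal{u}{\Delta X_t}}\mid\cF_{t-}\big]=\exp\scal{\gamma(t,u)}{\hX^*_t}.
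\end{equation}
If $X_{t-}$ is non-degenerate, one can take $X^*_t=X_{t-}$. If $X_{t-}$ is thick, then moreover \eqref{eq:jump} holds for all $u\in\cU$, with $\gamma(t,\cdot)$ continuous and $\gamma(t,0)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The left sides of \eqref{eq:char} are the continuous characteristics $(B^c,C,\nu^c)$ of \cite{KSW}. The proof given there applies It\^o's formula to $\exp\scal{\Psi}{\hX}$ and inverts a matrix of independent copies of $X$; these two steps use the two hypotheses. We instead construct the clock first and differentiate \eqref{eq:affine} along it, one time point at a time. Part (i) uses \eqref{eq:affine} only on segments in $i\R^d$, and only for $t$ close to $s$, where the meaning of close may depend on $s$ and on the segment. It therefore also covers transforms that have zeros further out.
\end{remark}

We begin with the clock. The increasing process
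\[\Sigma=\operatorname{Var}(B)+\tr C+(1\wedge|\xi|^2)*\nu\]
is predictable. By \cite[I.3.10]{JS} there are stopping times $\tau_n\uparrow\infty$ with $\tau_n\le n$, $\Sigma_{\tau_n}\le n$ and $|X_t|\le n$ for $t<\tau_n$. Define a Radon measure on $[0,\infty)$ by
\[m(dt)=dt+\sum_n2^{-n}\Big(\E\big[\one_{\{t\le\tau_n\}}d\Sigma_t\big]+\PP(\tau_n\in dt)\Big).\]
Let $J'$ be its set of atoms, and let $dA$ be its diffuse part. A time $t>0$ belongs to $J$ exactly when $\PP(\Delta\Sigma_t>0)>0$. Hence $J\subset J'$, and a.s.\ $d\Sigma$ does not charge $J'\setminus J$.

In the next two lemmas we fix $\tau=\tau_n$ and $u\in i\R^d$, and put $Z=e^{\scal{u}{X}}$ and
\[G=\scal{u}{B}+\tfrac12\scal{u}{Cu}+\big(e^{\scal{u}{\xi}}-1-\scal{u}{h(\xi)}\big)*\nu.\]
The measure $|dG|$ is bounded by a multiple of $d\Sigma$. The process $Z-\int Z_-\,dG$ is a local martingale by \cite[II.2.42]{JS}. Stopped at $\tau$ it is bounded, and hence a martingale.

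\begin{lemma}\label{lem:diff}
Let $H$ be bounded, c\`adl\`ag, adapted and zero on $[\tau,\infty)$. Let $\rho_H$ be an $m$-density of the measure $\E[H_{t-}\,dG_t]$. Then, for $dA$-almost every $s$,
\[\lim_{t\downarrow s}\frac{\E[H_s(Z_t/Z_s-1)]}{m((s,t])}=\rho_H(s).\]
\end{lemma}

\begin{proof}
Put $\tilde H=H/Z$. Since $\tilde H_s=0$ on $\{\tau\le s\}$, the numerator equals
\[\E\int_{(s,t]}\one_{\{r\le\tau\}}\tilde H_sZ_{r-}\,dG_r+\E\big[\tilde H_s(Z_t-Z_\tau)\one_{\{s<\tau\le t\}}\big].\]
For $t\le s+\eps$ it therefore differs from $\int_{(s,t]}\rho_H\,dm$ by at most $m_\eps((s,t])$, where
\begin{align*}
m_\eps(dr)={}&\E\Big[\one_{\{r\le\tau\}}\sup_{(r-\eps)^+\le q<r}|\tilde H_q-\tilde H_{r-}|\,|dG_r|\Big]\\
&+\|H\|_\infty\,\E\Big[\sup_{\tau\le q\le\tau+\eps}|Z_q-Z_\tau|;\ \tau\in dr\Big].
\end{align*}
These finite measures are absolutely continuous with respect to $m$. They decrease as $\eps\downarrow0$, and their total mass tends to $0$ by dominated convergence. The densities $g_j$ of $m_{1/j}$ thus decrease to $0$ $m$-almost everywhere.

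By Lemma~\ref{lem:leb}, for $dA$-almost every $s$ the upper limit of the distance between the quotient and $\rho_H(s)$ is at most $g_j(s)$ for every $j$. Hence it is $0$.
\end{proof}

\begin{lemma}\label{lem:dens}
There is a Borel function $\ell:[0,\infty)\to\C^{d+1}$ such that, almost surely,
\[\one_{\{t\notin J\}}\,dG_t=\scal{\ell(t)}{\hX_{t-}}\,dA_t\quad\text{on }(0,\tau].\]
\end{lemma}

\begin{proof}
Let $\Gamma_s=\E[\hX_s\hX_s^\top\one_{\{s<\tau\}}]$, with Moore--Penrose inverse $\Gamma_s^+$. On $\{s<\tau\}$ the vector $\hX_s$ lies a.s.\ in the range of $\Gamma_s$. Fix $s$, and for $t>s$ put
\[\lambda_t=\Gamma_s^+\Gamma_s\big(\Psi_s(t,u)-(0,u)\big).\]
Then $\E[Z_t/Z_s\mid\cF_s]=\exp\scal{\lambda_t}{\hX_s}$ on $\{s<\tau\}$.

We first show that $\lambda_t\to0$ as $t\downarrow s$. On $[0,1]$, the function $\theta\mapsto\scal{\Psi_s(t,\theta u)-(0,\theta u)}{\hX_s}$ is the continuous logarithm, vanishing at $0$, of $\E[e^{\theta\scal{u}{X_t-X_s}}\mid\cF_s]$. The latter differs from $1$ by at most $\E[2\wedge(|u||X_t-X_s|)\mid\cF_s]$, which tends to $0$ in $L^1$. So $\scal{\lambda_t}{\hX_s}\one_{\{s<\tau\}}\to0$ in probability. If $|\lambda_t|$ stayed away from $0$ along a sequence, a cluster point of $\lambda_t/|\lambda_t|$ would be a unit vector in both the range and the kernel of $\Gamma_s$, which is impossible.

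Since $|X_s|\le n$ on $\{s<\tau\}$, every $H$ as in Lemma~\ref{lem:diff} now satisfies
\begin{equation}\label{eq:expand}
\E[H_s(Z_t/Z_s-1)]=\scal{\lambda_t}{\E[H_s\hX_s]}+O(|\lambda_t|^2),\qquad t\downarrow s.
\end{equation}
Take $H=\hX^i\one_{[0,\tau)}$ for $i=0,\dots,d$, and collect the densities $\rho_H$ in a vector $\rho$. For $dA$-almost every $s$ we obtain
\[\frac{\Gamma_s\lambda_t+O(|\lambda_t|^2)}{m((s,t])}\longrightarrow\rho(s).\]
As $\lambda_t=\Gamma_s^+\Gamma_s\lambda_t$ and $\lambda_t\to0$, this gives first $|\lambda_t|=O(m((s,t]))$, and then
\[\lambda_t/m((s,t])\longrightarrow\ell(s):=\Gamma_s^+\rho(s).\]
The function $\ell$ is Borel. Returning to \eqref{eq:expand} with a general $H$, we find $\rho_H(s)=\scal{\ell(s)}{\E[H_s\hX_s]}$ for $dA$-almost every $s$.

Put $I_j=\{s\in(0,n]\setminus J':|\ell(s)|\le j\}$. Since $m=dA$ off $J'$ and $A$ is continuous,
\[\E\int_{I_j}H_{s-}\big(dG_s-\scal{\ell(s)}{\hX_{s-}}\,dA_s\big)=0.\]
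The choices $H=\one_E\one_{[r,r')}\one_{[0,\tau)}$ with $E\in\cF_r$ show that $\int_0^{\cdot\wedge\tau}\one_{I_j}(dG-\scal{\ell}{\hX_-}dA)$ is a martingale. It is predictable and of finite variation, so it vanishes \cite[I.3.16]{JS}. Let $j\to\infty$, and recall that $dG$ does not charge $J'\setminus J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By \cite[II.2.9]{JS} the characteristics have a predictable density with respect to $\Sigma$. This density is a L\'evy triplet, and it is non-zero $d\Sigma$-a.e.\ by the definition of $\Sigma$. Fix an $\omega$ for which Lemma~\ref{lem:dens} holds for all $n$ and all $u\in i\mathbb Q^d$. On a $dA$-null set disjoint from $J$, the L\'evy exponent of the triplet vanishes $d\Sigma$-a.e., and hence so does the triplet \cite[II.2.44]{JS}. Such a set is therefore $d\Sigma$-null.

Thus $\one_{\{t\notin J\}}d\Sigma_t\ll dA_t$. By \cite[I.3.13]{JS}, the left sides of \eqref{eq:char} have a predictable triplet $(b_t,c_t,K_t)$ as density with respect to $A$. Let $\eta_t(u)$ be its L\'evy exponent.

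By Lemma~\ref{lem:dens} and Fubini's theorem, the following holds for $dA$-almost every $t$ and all $u\in i\mathbb Q^d$. For each $n$ the set
\[\{\ell\in\C^{d+1}:\eta_t(u)=\scal{\ell}{\hX_{t-}}\text{ a.s.\ on }\{t\le\tau_n\}\}\]
is a non-empty affine space. These spaces decrease in $n$, so they are eventually constant. Hence $\eta_t(u)=\scal{\ell}{\hX_{t-}}$ a.s.\ for some $\ell$.

We obtain the parameters by weighted linear regression. Put
\begin{gather*}
w_t=|\hX_{t-}|^{-2}\Big(1+|b_t|+|c_t|+\int(1\wedge|\xi|^2)K_t(d\xi)\Big)^{-1},\\
Q_t=\E[w_t\hX_{t-}\hX_{t-}^\top],\qquad W_t=w_tQ_t^+\hX_{t-},\\
\beta_i(t)=\E[W^i_tb_t],\qquad\alpha_i(t)=\E[W^i_tc_t],\qquad\mu_i(t,\cdot)=\E[W^i_tK_t(\cdot)].
\end{gather*}
The choice of $w_t$ makes this a parameter set, and $\cR(t,u)=\E[W_t\eta_t(u)]$ for $u\in i\R^d$. For $t,u,\ell$ as above we get $\cR(t,u)=Q_t^+Q_t\ell$. Since $w_t>0$, the vector $\hX_{t-}$ lies a.s.\ in the range of $Q_t$, so $\scal{\cR(t,u)}{\hX_{t-}}=\eta_t(u)$.

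By continuity this holds, $dA\otimes\PP$-a.e., for all $u\in i\R^d$ at once. Uniqueness of the L\'evy--Khintchine representation extends to differences of triplets, by moving the negative parts to the other side, and gives \eqref{eq:char}. In particular, a.s.\ $\nu(\{t\}\times\R^d)=0$ for all $t\notin J$. The assertion on predictable times follows from \cite[II.1.17]{JS}, as does the first equality in \eqref{eq:jump}.

For (ii), fix $s_k\uparrow t$ strictly. Let $\mathcal L$ be the vector space of real random variables that are a.s.\ limits of $\scal{\lambda_k}{\hX_{s_k}}$ for some sequence $\lambda_k\in\R^{d+1}$. Given $d+2$ elements $Y^j\in\mathcal L$ with sequences $\lambda_k^j$, choose unit vectors $a_k\in\R^{d+2}$ with $\sum_ja_k^j\lambda_k^j=0$. A cluster point $a$ satisfies $\sum_ja^jY^j=0$. Thus $\dim\mathcal L\le d+1$.

The space $\mathcal L$ contains the coordinates of $\hX_{t-}$. It is therefore spanned by the coordinates of some $\hX_t^*$, and by those of $\hX_{t-}$ if $X_{t-}$ is non-degenerate. If $f_{t-}(t,\cdot)$ a.s.\ has no zero on $[0,u]$, the continuous logarithms $\scal{\Psi_{s_k}(t,u)}{\hX_{s_k}}$ converge a.s.\ to a logarithm of $f_{t-}(t,u)$. Its real and imaginary parts lie in $\mathcal L$, and subtracting $\scal{u}{X_{t-}}$ gives \eqref{eq:jump}. In the thick case use Lemma~\ref{lem:limits}(iii) and put $\gamma(t,u)=\Psi_{t-}(t,u)-(0,u)$.
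\end{proof}

\section{Regularity and the measure Riccati equations}\label{sec:ric}

If $X_t$ is degenerate, then \eqref{eq:affine} does not determine $\Psi_t$, and an arbitrary choice need not be regular. We call $[t_0,t_1]$ a \emph{non-degenerate interval} if $X_t$ is non-degenerate for $t\in[t_0,t_1]$ and $X_{t-}$ is non-degenerate for $t\in(t_0,t_1]$. For a parameter set we write
\[\kappa(t)=\sum_{i=0}^d\Big(|\beta_i(t)|+|\alpha_i(t)|+\int(1\wedge|\xi|^2)\,|\mu_i|(t,d\xi)\Big).\]

\begin{theorem}\label{thm:ric}
Let $X$ be an affine semimartingale with a parameter set as in Theorem~\ref{thm:char}, and let $[t_0,t_1]$ be a non-degenerate interval. Then $\int_{t_0}^{t_1}\kappa\,dA<\infty$. Let $T\ge t_1$ and $u\in\cU$, and suppose that
\begin{equation}\label{eq:Z}
\text{for each $t\in J\cap(t_0,t_1]$, a.s.\ $f_{t-}(T,\cdot)$ has no zero on $[0,u]$.}
\end{equation}
Then $\Psi_t=\Psi_t(T,u)$ is c\`adl\`ag and of finite variation on $[t_0,t_1]$, and continuous off $J$. The integrals in $\cR(t,\psi_t)$ converge absolutely $dA$-a.e. On $(t_0,t_1]$, the continuous part and the jumps of $\Psi$ satisfy
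\begin{gather}
d\Psi^c_t=-\cR(t,\psi_t)\,dA_t,\label{eq:ric}\\
\exp\big(-\scal{\Delta\Psi_t}{\hX_{t-}}\big)=\E\big[e^{\scal{\psi_t}{\Delta X_t}}\mid\cF_{t-}\big].\label{eq:ricjump}
\end{gather}
\end{theorem}

In the following situations \eqref{eq:Z} holds automatically, so that only the marginal laws have to be checked.

\begin{corollary}\label{cor:ric}
Let $X$ be an affine semimartingale with $X_t$ non-degenerate for all $t>0$. Let $0<t_0<T$ and $u\in\cU$.
\begin{enumerate}[(i)]
\item The conclusions of Theorem~\ref{thm:ric} hold for some $t_1>t_0$.
\item If Condition~\ref{cond:S} holds at each $t\in J$, they hold for $t_1=T$. Moreover, for $t\in(t_0,T]$ the function $\Psi_{t-}(T,\cdot)$ is continuous, and with $\gamma=0$ off $J$,
\begin{equation}\label{eq:ricgamma}
\Delta\Psi_t(T,u)=-\gamma(t,\psi_t(T,u)),\qquad\Psi_T(T,u)=(0,u).
\end{equation}
\end{enumerate}
If $X_0$ is non-degenerate, $t_0=0$ is allowed.
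\end{corollary}

\begin{remark}
Equations \eqref{eq:ric} and \eqref{eq:ricgamma} are the measure Riccati equations of \cite{KSW}. Part (i) applies under the support condition alone. Part (ii) applies, for instance, if $X_t$ and $X_{t-}$ have support $D$ for all $t>0$. Left limits in the terminal time $T$, which are also part of quasi-regularity, are neither used nor asserted. The idea of deducing finite variation of the exponents from the semimartingale property comes from the stochastically continuous theory; see \cite[Lem.~6.3]{CT} and \cite{KST13,Wal}.
\end{remark}

Put $U=\hX\hX^\top/|\hX|^2$, so that $0\le U\le\mathrm{Id}$ in the order of symmetric matrices.

\begin{lemma}\label{lem:unif}
Let $X$ be any semimartingale and $[t_0,t_1]$ a non-degenerate interval. There is $\delta\in(0,1)$ such that $\E[U_t\one_E]\ge\delta\,\mathrm{Id}$ for all $t\in[t_0,t_1]$ and all events $E$ with $\PP(E)\ge1-\delta$. If \eqref{eq:char} holds on $(t_0,t_1]$, then $\int_{t_0}^{t_1}\kappa\,dA<\infty$.
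\end{lemma}

\begin{proof}
The function $t\mapsto\E[U_t]$ is c\`adl\`ag, with positive definite values and left limits. By compactness it is bounded below by some $2\delta\,\mathrm{Id}$, which proves the first claim.

For $y\in\R^{d+1}$ we have $\scal{y}{U_ty}\le|y|\,|\scal{y}{\hX_t}|$, and therefore
\[\delta|y|\le\E\big[\one_E|\scal{y}{\hX_t}|\big].\]
Take $E=\{\Sigma_{t_1}\le n\}$ with $n$ large. Apply the inequality to each coordinate of $(\beta_i(t))_i$, to each entry of $(\alpha_i(t))_i$, and to the vector of densities of the $\mu_i(t,\cdot)$ with respect to $\sum_i|\mu_i|(t,\cdot)$. Integration and \eqref{eq:char} then bound $\int_{t_0}^{t_1}\kappa\,dA$ by a constant times $\E[\one_E\Sigma_{t_1}]\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ric}]
Integrability is part of Lemma~\ref{lem:unif}. By Lemma~\ref{lem:limits}, $\Psi$ is c\`adl\`ag and continuous off $J$. The same lemma and the identity $f_{t-}=\E[f_t\mid\cF_{t-}]$ give \eqref{eq:ricjump}. Below, all processes are considered on $[t_0,t_1]$.

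We show first that the c\`adl\`ag process $Y=\scal{\Psi}{\hX}$ is a semimartingale. The process $M=e^Y$ is a bounded martingale, and neither $M$ nor $M_-$ vanishes. So $L=\int_{t_0}^\cdot dM/M_-$ is a local martingale with $\Delta L=e^{\Delta Y}-1$. We claim that
\begin{equation}\label{eq:log}
Y-Y_{t_0}=L-\tfrac12[L^c,L^c]+\sum(\Delta Y-\Delta L).
\end{equation}
The sum converges absolutely, because $|\Delta Y-\Delta L|=O(|\Delta L|^2)$ for $|\Delta Y|\le1$ and there are only finitely many larger jumps. By the Dol\'eans-Dade formula \cite[I.4.61]{JS}, the two sides have the same exponential. They also have the same jumps and the same initial value, so they agree.

It follows that $U$ and $U\Psi=Y\hX/|\hX|^2$ are bounded semimartingales, and hence special. Choose a stopping time $\tau\ge t_0$ with $\PP(\tau>t_1)\ge1-\delta$ such that both, stopped at $\tau$, are sums of a martingale and a process of integrable variation. For either process $S$, the identity $S\one_{[t_0,\tau)}=S^\tau-S_\tau\one_{[\tau,\infty)}$ shows that $t\mapsto\E[S_t\one_{\{t<\tau\}}]$ has finite variation. The inverse in
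\[\Psi_t=\E[U_t\one_{\{t<\tau\}}]^{-1}\,\E[U_t\Psi_t\one_{\{t<\tau\}}]\]
is bounded by Lemma~\ref{lem:unif}. Thus $\Psi$ has finite variation.

Now $dY_t=\scal{\psi_t}{dX_t}+\scal{\hX_{t-}}{d\Psi_t}$ by \cite[I.4.49]{JS}, and $\Delta Y=\scal{\psi}{\Delta X}$ off $J$. Integrate $\one_{\{t\notin J\}}$ against \eqref{eq:log} and insert the canonical representation of $X$ \cite[II.2.34]{JS}. We find that
\begin{multline*}
\int\scal{\hX_-}{d\Psi^c}+\int\one_{\{t\notin J\}}\scal{\psi}{dB}+\frac12\int\scal{\psi}{dC\,\psi}\\
+\one_{\{t\notin J\}}\big(e^{\scal{\psi}{\xi}}-1-\scal{\psi}{h(\xi)}\big)*\mu^X
\end{multline*}
is a local martingale. The first three terms are predictable and of finite variation, so the last has locally integrable variation \cite[I.4.23]{JS}. Its compensator is the corresponding $\nu$-integral, which converges absolutely.

For $dA$-almost every $t$, each $\mu_i(t,\cdot)$ is a linear combination of the kernels $K_t(\omega_j,\cdot)$ at a frame for $X_{t-}$. Hence the integrals in $\cR(t,\psi_t)$ converge absolutely. Replacing $\mu^X$ by $\nu$ leaves a predictable local martingale of finite variation, so a.s.
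\[\scal{\hX_{t-}}{d\Psi^c_t}+\scal{\hX_{t-}}{\cR(t,\psi_t)}\,dA_t=0.\]
Take densities with respect to the deterministic measure $|d\Psi^c|+dA$. Fubini's theorem and the non-degeneracy of $X_{t-}$ give \eqref{eq:ric}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ric}]
For $t_1$ close to $t_0$, the interval $[t_0,t_1]$ is non-degenerate by right-continuity of $\E[U_t]$. By Lemma~\ref{lem:limits}(i) we may also assume that $\Psi_s(T,\cdot)$ is bounded on $[0,u]$, uniformly in $s\in[t_0,t_1]$. Letting $s\uparrow t$ in \eqref{eq:affine} then gives \eqref{eq:Z}. This proves (i).

In (ii) the interval $[t_0,T]$ is non-degenerate, and Lemma~\ref{lem:limits} gives \eqref{eq:Z} and the continuity of $\Psi_{t-}(T,\cdot)$. For $t\in J$ the inequality $\Re\scal{\Psi_t}{\hat x}\le0$ extends from $\supp X_t$ to the cone $D$, so $\psi_t(T,u)\in\cU$. By \eqref{eq:jump}, the function $\lambda=\Psi_t+\gamma(t,\psi_t)$ satisfies $f_{t-}=\exp\scal{\lambda}{\hX_{t-}}$. The uniqueness statement of Lemma~\ref{lem:log} shows that $\lambda=\Psi_{t-}$, and it also yields the terminal condition.
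\end{proof}

\section{From affine characteristics to the affine property}\label{sec:conv}

We turn to the converse. The difficulty is that the Riccati equations might explode, which would correspond to a zero of the conditional transform.

\begin{theorem}\label{thm:conv}
Let $X$ be a $D$-valued semimartingale and $I=[t_0,t_1]$. Suppose that $X_t$ is non-lattice for all $t\in I$, that $J\cap(t_0,t_1]$ is finite, and that Condition~\ref{cond:S} holds at each of its points. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is affine on $I$.
\item Equations \eqref{eq:char} hold on $(t_0,t_1]$ for some parameter set. For each $t\in J\cap(t_0,t_1]$, equation \eqref{eq:jump} holds on $\cU$ with $X^*_t=X_{t-}$ and a continuous $\gamma(t,\cdot)$ vanishing at $0$.
\end{enumerate}
In this case the Riccati equations \eqref{eq:ric}, \eqref{eq:ricgamma} have a solution on all of $[t_0,T]$, for every $T\in I$ and $u\in\cU$.
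\end{theorem}

\begin{remark}
Spreij and Veerman \cite{SV} consider time-homogeneous special semimartingales with a well-posed martingale problem on a convex state space. They obtain the transform formula under moment conditions on the jumps, and a modified formula under weaker ones. Excluding zeros is delicate even for positive semidefinite matrices \cite{May}, and on finite state spaces zeros do occur \cite{KL}.

We take from \cite{SV} the idea of excluding zeros by analyticity. To apply it without moments, we kill the process at its first large jump, a device also found in \cite{MSV}. The large jumps are then put back as a bounded potential, determined by a fixed point argument. We do not know whether (b) implies (a) when $J\cap I$ is infinite.
\end{remark}

Up to and including Proposition~\ref{prop:conv}, we assume that \eqref{eq:char} holds on $(t_0,t_1]$, that this interval does not meet $J$, and that $X_t$ is non-lattice for all $t\in I$. Then $\kappa\in L^1(I,dA)$ by Lemma~\ref{lem:unif}. The first lemma adapts the jump counters of Kr\"uhner and Larsson \cite{KL}.

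\begin{lemma}\label{lem:recession}
For $dA$-almost every $t\in I$ the following holds. If $y\in\R^d$ and $\scal{y}{X_t}$ is essentially bounded above, then $\scal{y}{\xi}\le0$ for $\sum_i|\mu_i|(t,\cdot)$-almost every $\xi$.
\end{lemma}

\begin{proof}
Put $S_t=\supp X_t$. For an open ball $O$ with rational centre and radius, consider the Borel set $\{t:\PP(X_t\in O)=0\}$. It has a countable subset from which each of its points is reached by a non-increasing sequence. By right-continuity, a.s.\ $X$ avoids $O$ at all times in the set. Thus a.s.\ $X_t\in S_t$ for all $t$, and $\nu$ does not charge $\{(t,\xi):X_{t-}+\xi\notin S_t\}$.

Consequently, for $dA$-almost every $t$ and all $x$ in a countable dense subset of $S_t$, the measure $\sum_i\hat x_i\mu_i(t,\cdot)$ is non-negative and carried by $S_t-x$. Fix such a $t$ and write this measure as $\ell_\xi(x)\bar\mu(d\xi)$, where $\bar\mu=\sum_i|\mu_i|(t,\cdot)$ and $\ell_\xi$ is a non-zero affine function. Since $S_t$ is closed, for $\bar\mu$-almost every $\xi$ and all $x\in S_t$,
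\[\ell_\xi(x)\ge0,\qquad\text{and}\qquad\ell_\xi(x)>0\ \Longrightarrow\ x+\xi\in S_t.\]

Let $a=\ell_\xi(\xi)-\ell_\xi(0)$. Suppose $a<0$. For $x\in S_t$ the sequence $x+n\xi$ stays in $S_t$ up to and including the first $n$ with $\ell_\xi(x+n\xi)\le0$, and there $\ell_\xi$ must vanish. So the non-constant function $\ell_\xi/a$ is integer-valued on $S_t$, which is excluded.

Hence $a\ge0$. By non-degeneracy there is $x\in S_t$ with $\ell_\xi(x)>0$, and then $x+n\xi\in S_t$ for all $n$. This forces $\scal{y}{\xi}\le0$.
\end{proof}

Call a jump \emph{large} if $|\xi|>1$. Put $\Lambda_i(t)=\mu_i(t,\{|\xi|>1\})$ and split $\cR=\cR^0+\cR^1$, where
\[\cR^1_i(t,z)=\int_{|\xi|>1}\big(e^{\scal{z}{\xi}}-1\big)\mu_i(t,d\xi)\]
and $\cR^0$ is given by \eqref{eq:R} with the integral restricted to $|\xi|\le1$. The function $\cR^0(t,\cdot)$ is entire and vanishes at $0$. On bounded sets it is bounded by a multiple of $\kappa(t)$.

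For \emph{data} consisting of a terminal value $v\in\C^{d+1}$ and a potential $V\in L^1(I,dA;\C^{d+1})$, consider the equation
\begin{equation}\label{eq:pot}
\Psi_s=v+\int_s^{t_1}\big(\cR^0(r,\psi_r)+V_r\big)\,dA_r,\qquad\Psi=(\phi,\psi).
\end{equation}
Lemma~\ref{lem:ode} applies to it. We also put
\begin{align*}
N_{s,t}&=\one_{\{X\text{ has no large jump in }(s,t]\}}\exp\int_s^t\scal{\Lambda}{\hX}\,dA,\\
\zeta_s&=\scal{v}{\hX_{t_1}}+\int_s^{t_1}\scal{V}{\hX}\,dA.
\end{align*}
The next lemma is a version of the principle that real Riccati solutions yield true martingales; compare \cite{SV,KM}.

\begin{lemma}\label{lem:real}
If the data are real and $\Psi$ solves \eqref{eq:pot} on $I$, then
\[\E[N_{s,t_1}e^{\zeta_s}\mid\cF_s]=\exp\scal{\Psi_s}{\hX_s},\qquad s\in I.\]
In particular, $\E[N_{s,t_1}\mid\cF_s]=1$.
\end{lemma}

\begin{proof}
For $t\ge s$ put
\[L_{s,t}=N_{s,t}\exp\Big(\int_s^t\scal{V}{\hX}\,dA+\scal{\Psi_t}{\hX_t}-\scal{\Psi_s}{\hX_s}\Big).\]
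A small jump $\xi$ multiplies $L_{s,\cdot}$ by $e^{\scal{\psi}{\xi}}$, and a large jump multiplies it by $0$. By It\^o's formula its drift is
\[L_{s,t-}\scal{\Lambda+V-(\cR^0+V)+\cR^0-\Lambda}{\hX_{t-}}\,dA_t=0.\]
So $L_{s,\cdot}$ is a non-negative local martingale. Since $L_{s,t}=L_{s,r}L_{r,t}$, it suffices to prove $\E[L_{s,t}\mid\cF_s]=1$ whenever $t-s$ is below a fixed positive bound.

Let $\varrho=2\sup_I|\psi|$. Choose finitely many $y^j\in\R^d$ with $\max_j\scal{y^j}{x}\ge(\varrho+1)|x|$ for all $x$. Consider the equation with potential $\Lambda+2V$ and terminal value $(0,y^j)$ at time $t$. By Lemma~\ref{lem:ode}(i), if $t-s$ is small, it has a solution $\Psi^j$ on $[s,t]$ within distance $1$ of $(0,y^j)$. Then $2\scal{\psi_r}{x}\le\max_j\scal{\psi^j_r}{x}$. The local martingales $L^j$ associated with the $\Psi^j$ therefore satisfy
\[L_{s,r}^2\le e^{c|\hX_s|}\sum_jL^j_{s,r},\qquad s\le r\le t,\]
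for a constant $c$. Each $L^j_{s,\cdot}$ is a non-negative supermartingale starting at $1$. On $\{|X_s|\le n\}$, the values of $L_{s,\cdot}$ at stopping times in $[s,t]$ are thus bounded in $L^2$. Hence $L_{s,\cdot}$ is a martingale on this event, for every $n$.
\end{proof}

Let $\mathcal K$ be the set of $v\in\C^{d+1}$ with $\Re\scal{v}{\hX_{t_1}}\le0$ a.s. Let $\mathcal P$ be the set of potentials $V$ with $|V|\le2\kappa$ and $\Re\scal{V}{\hX}\le0$, $dA\otimes\PP$-a.e.

\begin{lemma}\label{lem:global}
For $(v,V)\in\mathcal K\times\mathcal P$, equation \eqref{eq:pot} has a solution on all of $I$, and $\Re\scal{\Psi_s}{\hX_s}\le0$ a.s.\ for each $s\in I$.
\end{lemma}

\begin{proof}
For small $z\in\C$, Lemma~\ref{lem:ode} gives a solution $\Psi_s(z)$ on $I$ with data $z(v,V)$, holomorphic in $z$. We continue it to $z=1$ in four steps.

First, we represent it by a transform. For small $\eps>0$, the four real data $\pm\eps\Re(v,V)\pm\eps\Im(v,V)$ have solutions on $I$. Lemma~\ref{lem:real} gives
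\[\E\big[N_{s,t_1}e^{\eps|\Re\zeta_s|+\eps|\Im\zeta_s|}\mid\cF_s\big]\le4e^{c|\hX_s|},\]
with $c$ independent of $s$. Since $\Re\zeta_s\le0$, the exponential on the left dominates $|e^{z\zeta_s}|$ on the rectangle
\[O=\{z:-\eps<\Re z<2,\ |\Im z|<\eps\}.\]
Using a regular conditional distribution, define $g_s(z)=\E[N_{s,t_1}e^{z\zeta_s}\mid\cF_s]$. Almost surely $g_s$ is holomorphic on $O$, bounded by $4e^{c|\hX_s|}$, and $g_s(0)=1$.

Apply Lemma~\ref{lem:real} to the data $z_1\Re(v,V)+z_2\Im(v,V)$ with small real $z_1,z_2$. Both sides of the resulting identity are holomorphic in $(z_1,z_2)$ near $0$, so we may put $(z_1,z_2)=(z,iz)$. Thus, a.s.,
\begin{equation}\label{eq:g}
g_s(z)=\exp\scal{\Psi_s(z)}{\hX_s}\quad\text{for $z$ near $0$.}
\end{equation}

Second, we extend $\psi_s$ to $O$. Differentiation in $z$ gives $g_s'/g_s=\scal{\Psi_s'}{\hX_s}$ near $0$. Solving for $\Psi_s'$ at a frame for $X_s$ extends $\Psi_s'$ to a meromorphic function on $O$ with at most simple poles. The identity then persists on $O$ almost surely.

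If $\rho$ is the residue at a pole, then $\scal{\rho}{\hX_s}$ is the order of vanishing of $g_s$ there, and so is a.s.\ an integer. As $X_s$ is non-lattice, $\rho$ is real and $\rho_1=\dots=\rho_d=0$. Hence $\psi_s'$ has no poles, and $\psi_s$ extends holomorphically to $O$.

Third, we show that the family $(\psi_s)_{s\in I}$ is bounded on each compact set $O'\subset O$. Otherwise there are $s_k\to s$ in $I$ with $\sup_{O'}|\psi_{s_k}|\to\infty$. As there are no fixed jump times, $X_{s_k}\to X_s$ a.s. Choose a frame for $X_s$ outside all null sets connected with this sequence.

By Montel's theorem, along a subsequence each $g_{s_k}(\omega_j,\cdot)$ converges locally uniformly on $O$ to a function with value $1$ at $0$. Choose a closed rectangle in $O$ that contains $O'\cup\{0\}$ and whose boundary avoids the zeros of these $d+1$ limits. For large $k$ the quotients $g_{s_k}'/g_{s_k}$ at the frame are uniformly bounded on this boundary, and hence so are the $\psi_{s_k}'$. The maximum principle and $\psi_{s_k}(0)=0$ bound $\psi_{s_k}$ on the rectangle, a contradiction.

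Finally, by Vitali's theorem $s\mapsto\psi_s(z)$ is continuous for each $z\in O$. The right side of \eqref{eq:pot}, with data $z(v,V)$ and with $\psi_r(z)$ inserted, is therefore well defined and holomorphic on $O$. By the identity theorem its last $d$ components equal $\psi_s(z)$. Its first component extends $\phi_s(z)$. So \eqref{eq:pot} and \eqref{eq:g} hold on all of $O$. At $z=1$ we obtain the solution, and $|g_s(1)|\le\E[N_{s,t_1}\mid\cF_s]=1$ gives the inequality.
\end{proof}

\begin{proposition}\label{prop:conv}
For each $v\in\mathcal K$ there is a solution of $\Psi_s=v+\int_s^{t_1}\cR(r,\psi_r)\,dA_r$ on $I$ with
\begin{equation}\label{eq:transform}
\E\big[e^{\scal{v}{\hX_{t_1}}}\mid\cF_s\big]=\exp\scal{\Psi_s}{\hX_s},\qquad s\in I.
\end{equation}
It depends continuously on $v$ and vanishes for $v=0$.
\end{proposition}

\begin{proof}
The set $\mathcal P$ contains $0$, is convex and closed in $L^1$, and is dominated by $2\kappa$. It is therefore weakly compact, and weakly metrizable because $L^1$ is separable. Weak convergence in $\mathcal P$ implies uniform convergence of the equicontinuous primitives $\int_\cdot^{t_1}V\,dA$. By Lemma~\ref{lem:ode}(ii), the solution $\Psi^{v,V}$ from Lemma~\ref{lem:global} is thus a continuous function of $(v,V)\in\mathcal K\times\mathcal P$ in the uniform norm.

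Define $\mathcal T(v,V)_r=\cR^1(r,\psi_r^{v,V})$. By Lemma~\ref{lem:global}, $\scal{\Re\psi^{v,V}_r}{X_r}$ is essentially bounded above. By Lemma~\ref{lem:recession}, for $dA$-almost every $r$ the exponential in $\cR^1$ is then bounded by $1$ almost everywhere. Hence $|\mathcal T(v,V)|\le2\kappa$. Since $\sum_i\hX^i\mu_i$ is a non-negative measure, also $\Re\scal{\mathcal T(v,V)}{\hX}\le0$. So $\mathcal T$ maps $\mathcal K\times\mathcal P$ into $\mathcal P$, and it is continuous by dominated convergence.

The Schauder--Tychonoff theorem gives $V\in\mathcal P$ with $V=\mathcal T(v,V)$. Then $\Psi=\Psi^{v,V}$ solves the stated equation. By It\^o's formula and \eqref{eq:char}, $\exp\scal{\Psi}{\hX}$ is a local martingale. It is bounded by $1$, so \eqref{eq:transform} follows.

There is only one continuous function $\Psi$ on $I$ with $\Psi_{t_1}=v$ that satisfies \eqref{eq:transform}. Indeed, a second one $\tilde\Psi$ has $\scal{\Psi_s-\tilde\Psi_s}{\hX_s}\in2\pi i\mathbb Z$ a.s. The non-lattice property gives $\psi=\tilde\psi$, and continuity in $s$ gives $\phi=\tilde\phi$. In particular $\Psi=0$ for $v=0$.

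If $v_k\to v$, every weak cluster point of the associated fixed points $V_k$ is a fixed point for $v$. Compactness of $\mathcal P$ and uniqueness therefore give continuity in $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Under (a), the process $(X_{(t_0+s)\wedge t_1})_{s\ge0}$ is an affine semimartingale in the corresponding filtration. Theorem~\ref{thm:char} gives (b), and Corollary~\ref{cor:ric}(ii) gives the last assertion.

Assume (b), and fix $s<t$ in $I$ and $u\in\cU$. Let $r_1<\dots<r_n$ be the points of $J\cap(s,t]$, and put $r_0=s$. We compute $f_s(t,u)$ backwards in time. Proposition~\ref{prop:conv} on $[r_n,t]$ with $v=(0,u)$ gives $f_{r_n}(t,u)=\exp\scal{\Psi_{r_n}}{\hX_{r_n}}$.

Suppose that such a formula holds at $r_j$ for some $j\ge1$. As in the proof of Corollary~\ref{cor:ric}, $\psi_{r_j}\in\cU$. By \eqref{eq:jump},
\[f_{r_j-}(t,u)=\exp\scal{v}{\hX_{r_j-}},\qquad v=\Psi_{r_j}+\gamma(r_j,\psi_{r_j}),\]
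and this is bounded by $1$. On $[r_{j-1},r_j]$ the process $X-\Delta X_{r_j}\one_{[r_j,\infty)}$ satisfies the assumptions of Proposition~\ref{prop:conv}, since its terminal value $X_{r_j-}$ is thick. The proposition yields the formula at $r_{j-1}$. Each step is continuous and maps $0$ to $0$, so (a) follows.
\end{proof}

\section{Examples}\label{sec:ex}

In all examples $d=1$ and $D=\R$. We write $W$ for a Brownian motion and $\zeta$ for an independent standard normal variable.

\begin{example}[Bridges]\label{ex:bridge}
Let $X$ be a standard Brownian bridge on $[0,1)$ and $X_t=\zeta$ for $t\ge1$, in its augmented natural filtration. For $s\le t<1$,
\[\phi_s(t,u)=\frac{u^2(t-s)(1-t)}{2(1-s)},\qquad\psi_s(t,u)=u\,\frac{1-t}{1-s}.\]
Further, $\Psi_s(t,u)=(u^2/2,0)$ for $s<1\le t$ and $\Psi_s(t,u)=(0,u)$ for $s\ge1$. So $X$ is quasi-regular and satisfies the support condition.

Its drift forces $\beta_1(t)\,dA_t=-dt/(1-t)$ on $(0,1)$, which is not integrable. The local integrability in \cite[Thm.~3.2]{KSW} therefore does not follow from the hypotheses stated there. Since $X_{1-}=0$, the example also shows why Theorem~\ref{thm:ric} has a condition on left limits.

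Next, take a Cantor set of positive measure whose gaps $(a_k,b_k)$ satisfy $\sum_k\sqrt{b_k-a_k}<\infty$. Put $X_t=(b_k-t)\int_{a_k}^t(b_k-r)^{-1}dW_r$ on the gaps and $X=0$ elsewhere. The expected variation of the drift over a gap is a constant times $\sqrt{b_k-a_k}$, so $X$ is an affine semimartingale in the filtration of $W$. It is degenerate on a set of times of positive measure, and Theorem~\ref{thm:char} still applies.\hfill$\diamond$
\end{example}

The support condition alone does not imply quasi-regularity.

\begin{example}[Information lost in the left limit]
Let $X_t=(1-t)\zeta$ for $t<1$ and $X_t=\zeta$ for $t\ge1$, with $\zeta$ known at time $0$. Then $X$ is affine and every $X_t$ has support $\R$, but $\psi_s(1,u)=u/(1-s)$ is unbounded. Here $X_{1-}=0$ and $\E[e^{u\Delta X_1}\mid\cF_{1-}]=e^{u\zeta}$. So \eqref{eq:jump} holds with $X_1^*=\zeta$ and fails with $X_{1-}$ in its place.

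A degenerate initial value has a similar effect. For $X_t=t^{1/4}\int_0^tr^{-1/4}dW_r$ we have $\psi_s(t,u)=u(t/s)^{1/4}$. Hence $t_0=0$ cannot be allowed in Corollary~\ref{cor:ric} in general.\hfill$\diamond$
\end{example}

Lattice laws can produce zeros in both directions of the characterization.

\begin{example}[A death process]
Let $X_0$ be uniform on $\{0,1\}$, let $0$ be absorbing, and let $p_{s,t}$ be the probability of remaining at $1$ during $(s,t]$. On $\{X_s=1\}$ the conditional transform is $1-p_{s,t}+p_{s,t}e^u$. It has a zero on $i\R$ exactly when $p_{s,t}=1/2$.

With constant death rate $1$, the characteristics are affine and all marginals are non-degenerate, but $X$ is not affine on $[0,1]$. So non-lattice cannot be weakened to non-degenerate in Theorem~\ref{thm:conv}.

Now let the death rate be $1/2$ on $[0,1)$, let death occur with probability $1/2$ at time $1$, and let $X$ be constant afterwards. Then $p_{s,t}\ne1/2$ for all $s\le t$. So $X$ is affine, and every compact interval is non-degenerate. However, $\Re\psi_s(1,i\pi)=\log|1-2p_{s,1}|\to-\infty$ as $s\uparrow1$. Thus \eqref{eq:Z} cannot be dropped from Theorem~\ref{thm:ric}.\hfill$\diamond$
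\end{example}

\appendix
\section{Differentiation and integral equations}

The following standard facts are stated in the form in which we use them.

\begin{lemma}\label{lem:leb}
Let $m$ be a Radon measure on $[0,\infty)$ with $m(dt)\ge dt$, and let $g$ be locally $m$-integrable. For $m$-almost every $s$ that is not an atom,
\[\lim_{t\downarrow s}\frac1{m((s,t])}\int_{(s,t]}g\,dm=g(s).\]
\end{lemma}

\begin{proof}
Put $M(s)=m([0,s])$ and $q(y)=\inf\{s:M(s)\ge y\}$. Then $m$ is the image of Lebesgue measure under $q$, and the quotient is the average of $g\circ q$ over $(M(s),M(t)]$. If $s$ is not an atom, then $q^{-1}(\{s\})=\{M(s)\}$. The claim follows from Lebesgue's differentiation theorem for $g\circ q$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $\kappa\in L^1(I,dA)$. Solutions of \eqref{eq:pot} are unique, and they are real for real data. Moreover:
\begin{enumerate}[(i)]
\item For given $(v,V)$ there is $\delta>0$ with the following property. On every $[s,t]\subset I$ with $t-s\le\delta$, the solution with terminal value $v$ at time $t$ exists and stays within distance $1$ of $v$.
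\item The data with a solution on all of $I$ form an open set, containing $0$, for the norm $|v|+\sup_s|\int_s^{t_1}V\,dA|$. On this set the solution depends continuously on the data, uniformly on $I$.
\item If the data depend linearly on finitely many complex parameters, the solution is holomorphic in these parameters near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\cR^0(t,\cdot)$ is Lipschitz on each bounded set, with constant $c\kappa(t)$. Picard iteration gives uniqueness, reality and (i), because $\int_s^t(\kappa+|V|)\,dA$ is uniformly small on short intervals.

Let $\Psi$ be a solution on $I$, and let $\tilde\Psi$ be a maximal solution for data at distance $\eps$. As long as $|\tilde\Psi-\Psi|\le1$, Gronwall's inequality gives $|\tilde\Psi-\Psi|\le\eps\exp(c\int_I\kappa\,dA)$. For small $\eps$ this rules out explosion and proves (ii).

For small data the same bound keeps all Picard iterates in the unit ball. They are holomorphic in the parameters and converge uniformly, which proves (iii).
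\end{proof}

\end{document}
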